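# Constraints on ultralight vector bosons from the remnants of Galactic black hole mergers, independent of natal spins

Claude

*Autonomous unpublished manuscript*

## Abstract

We derive a gravitational-wave emission constraint on ultralight vector bosons that holds even if every black hole (BH) is born without spin. The sources are the remnants of past binary BH mergers in the Milky Way. They acquire spins of about 0.7 from the orbit, and their vector clouds would remain detectable for millions of years. We obtain a closed-form lower bound on the number of such clouds that a published all-sky continuous-wave search should have found. If these remnants form at a rate of at least one per Myr, about a third of the measured merger rate scaled by stellar mass, the null result excludes vector masses in the range $[0.80,2.0]\times10^{-13}$ eV at 95% confidence, apart from instrumentally disturbed bands. This range contains the interval $[0.85,1.59]\times10^{-13}$ eV obtained from Cygnus X-1 for an initial spin above 0.5. It also contains the interval $[0.94,1.08]\times10^{-13}$ eV disfavored at 30% confidence by the remnant of GW231123. Unlike the wider exclusion recently obtained from the full Galactic BH population, it requires no natal spin distribution.

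## I. Introduction

Many extensions of the Standard Model contain a very light spin-1 particle. Gravity alone makes such a field unstable around a rotating BH when

$$0<\omega<m\Omega_H, \tag{1}$$

where $\omega$ and $m$ are the frequency and azimuthal number of a bound state and $\Omega_H$ is the horizon frequency [1–3]. The field grows into a cloud, which then decays by emitting gravitational waves (GWs) at

$$f=\frac{\omega}{\pi}\simeq48.36\ {\rm Hz}\,\frac{m_V}{10^{-13}\ {\rm eV}}, \tag{2}$$

with $m_V$ the boson mass. We set $G=c=1$ and assume that the field interacts only gravitationally.

Several observations already constrain $m_V$. Spin measurements of merging BHs disfavor $[0.11,18]\times10^{-13}$ eV [4]. Searches for the emission test the hypothesis independently of those measurements. The LIGO–Virgo–KAGRA Collaboration (LVK) excluded $[0.85,1.59]\times10^{-13}$ eV at 95% confidence with Cygnus X-1, provided its initial spin exceeded 0.5 [5]. The stochastic background constrains $[0.8,6.0]\times10^{-13}$ eV if natal spins are uniform on $[0,1]$ [6]. Most recently, Baryakhtar, Henry and Mondino excluded nearly a decade around $10^{-13}$ eV with all-sky searches, assuming $10^8$ Galactic BHs with spins distributed uniformly up to 0.1 [7]. A similar approach had been developed for scalars [8].

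Each of these emission bounds needs BHs that rotate at birth. For $m_V\ge0.8\times10^{-13}$ eV, a BH heavier than $5M_\odot$ must have a spin of at least about 0.012 to grow the $m=1$ cloud. Models with efficient angular momentum transport predict natal spins of about 0.01 for single stars [9], in which case those BHs would be silent. Merger remnants avoid this problem [10], but the observed ones are distant. The remnants searched in Ref. [5] gave two narrow intervals at 30% confidence. A later search of further remnants constrains masses near $3\times10^{-13}$ eV [11]. Extragalactic remnants contribute too little to the stochastic background to affect its constraints [6].

In this study, we use the remnants of mergers that occurred in our own Galaxy. They are rare, but they are about $10^5$ times closer than the observed ones, and their formation rate and masses can be tied to the merger catalogs. Counting sources as a birth rate times a visibility time is a familiar idea, from Blandford's argument for neutron stars [12] and from Refs. [2, 7, 8]. To our knowledge it has not been used to obtain an exclusion from this population. We analyze no strain data and run no simulations. The result follows analytically from published limits.

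The paper is arranged as follows. Section II describes the sources and their signals. Section III bounds the expected number of detections, and Sec. IV specifies the search limits that we use. Section V gives the constraints, and Sec. VI concludes. Proofs and checks of the signal model are in the appendices.

## II. Target sources

### A. Galactic merger remnants

Two nonspinning BHs with mass ratio between 1/2 and 1 leave a remnant with spin between 0.62 and 0.69, which recoils at no more than about 175 km s$^{-1}$ [13]. The observed merger rate is dominated by a peak at primary masses near $10M_\odot$, with small effective spins [14, 15]. Such binaries leave remnants of about $14$–$19M_\odot$.

We make three assumptions about isolated Galactic remnants with initial spin $\chi_i\ge0.6$.

**(P1)** They form as a stationary Poisson process, with isotropic spin axes.

**(P2)** Their formation rate per unit mass obeys

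$$\frac{d\mathcal R}{dM}\ge\frac{3\mathcal R M_1^3}{M^4},\qquad M_1\equiv14M_\odot\le M\le50M_\odot . \tag{3}$$

Here $\mathcal R$ is a normalization, and $M$ is the BH mass after the cloud has grown, which is a few percent or less below the mass at merger.

**(P3)** Their distance $D$ from us is independent of mass, spin, age and orientation, and satisfies $\langle1/D\rangle\ge1/\bar D$ with $\bar D=10$ kpc.

Our reference value is $\mathcal R=1\ {\rm Myr}^{-1}$. The measured binary BH merger rate is $27.5$–$49.4\ {\rm Gpc^{-3}\,yr^{-1}}$ at $z=0.2$ [15]. Evolution as $(1+z)^3$ makes this $16$–$29\ {\rm Gpc^{-3}\,yr^{-1}}$ today.

Host-galaxy models find that the merger rate per galaxy correlates with stellar mass [16]. The Galactic stellar mass, $5\times10^{10}M_\odot$, divided by the cosmic stellar density, $3\times10^8M_\odot\,{\rm Mpc^{-3}}$, gives an effective volume of $167\ {\rm Mpc^3}$ [17]. The total Galactic rate is then $2.7$–$4.8\ {\rm Myr^{-1}}$, of which the reference value is 21–38%. The slope in Eq. (3) is steeper than the value $-3.4$ fitted to primary masses in Ref. [14], so it gives less weight to heavy remnants.

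Weighting by blue light instead [18] gives $86\ {\rm Mpc^3}$ and a total rate of $1.4$–$2.5\ {\rm Myr^{-1}}$. This conversion is the main astrophysical uncertainty, so we keep $\mathcal R$ explicit throughout.

The quantity $\langle1/D\rangle$ is the magnitude of the Newtonian potential of the normalized remnant distribution at the Sun. Take a solar radius of 8.2 kpc and a thin exponential disk of scale length 2.6 kpc [19], whose half-mass radius is 4.4 kpc. This gives $\langle1/D\rangle^{-1}=7.4$ kpc. A Plummer sphere with a half-mass radius of 7.4 kpc still satisfies (P3).

This leaves room for recoil. In a logarithmic potential with circular speed $v_c$, the virial theorem shows that isotropic kicks of speed $v_k$ raise the mean of $\ln r$ by $v_k^2/2v_c^2$. For $v_k=175$ and $v_c=230$ km s$^{-1}$, radii grow by a factor of 1.34.

### B. GW signal parameters

Let $\alpha=\omega M$. We need only $\alpha\le0.05$, where the nonrelativistic description of the dominant $m=1$ state applies. Growth stops at the spin $\chi_f=4\alpha/(1+4\alpha^2)$. Conservation of energy and angular momentum then fixes the cloud mass $M_c=\epsilon M$:

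$$\epsilon=\alpha\left[\chi_i(1+\epsilon)^2-\chi_f\right]\ge\alpha(\chi_i-4\alpha)\ge0.4\,\alpha . \tag{4}$$

The cloud radiates a power $P=C\alpha^{10}(M_c/M)^2$ [2, 3]. The amplitude of quadrupole emission satisfies $h_0^2=10P/(2\omega D)^2$. Integrating $\dot M_c=-P$ gives, at time $t$ after saturation,

$$h_0(t)=\frac{h_{\rm pk}}{1+t/\tau},\qquad \tau=\frac{M}{C\alpha^{10}\epsilon},\qquad h_{\rm pk}\,\tau=\sqrt{\frac{5}{2C}}\;\frac{M^2}{\alpha^6D}. \tag{5}$$

The product $h_{\rm pk}\tau$ does not depend on the spin.

The small-$\alpha$ formulas of Refs. [6] and [7] correspond to $C=13.3$ and $C=16.6$. The Cygnus X-1 entry in Table III of Ref. [5] has $M=20.9M_\odot$, $\alpha=0.01626$, $\epsilon=0.01485$ and $\tau=7.5$ Myr, which gives $C\simeq23$. With that value, Eq. (5) predicts an effective strain of $1.71\times10^{-24}$ at an age of 6.2 Myr, compared with the tabulated $1.75\times10^{-24}$.

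We require our results to hold for every constant $C\in[13,26]$. We neglect relative corrections of order $\alpha^2$ in Eq. (2). Appendix B checks that the signals are standard continuous waves.

## III. Methods

### A. Detection efficiency

An all-sky search reports the amplitude at which it recovers a fraction $p$ of randomly oriented sources. We need its efficiency at other amplitudes too. With $x=|\cos\iota|$, where $\iota$ is the inclination, define

$$w(x)=\sqrt{1+6x^2+x^4}. \tag{6}$$

The usual effective amplitude [5, 20] is $h_0w/\sqrt8$. We adopt the following detection model.

**(S)** The probability of recovering a source is a nondecreasing function of $h_0w$. It is the same for Galactic sources as for the sky average, and distinct sources are recovered independently.

Equivalently, a source is found when $h_0w\ge Y$, where $Y\in(0,\infty]$ is an independent random threshold. We assume nothing about the shape of its distribution. Appendix A1 proves the following bound.

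**Lemma.** *If the orientation-averaged efficiency at amplitude $H$ is at least $p$, then $\langle1/Y\rangle\ge p/H$, and this bound is sharp. Moreover, $\langle w\rangle>1.69$.*

For a 90% limit, it follows that $\langle w/Y\rangle>1.52/H$.

### B. Expected number of signals

By Eq. (5), a remnant is detected if it saturated less than $\tau(h_{\rm pk}w/Y-1)$ ago. By (P1) and (S), the number of detections is therefore Poisson distributed, with mean

$$N=\int d\mathcal R\;\Big\langle\big(h_{\rm pk}\tau\,w/Y-\tau\big)_+\Big\rangle , \tag{7}$$

where $(u)_+=\max(u,0)$. The delay between merger and saturation drops out by stationarity.

Since $(u)_+$ is convex, Jensen's inequality lets us move the average inside. Using (P3), the Lemma and Eq. (4), the integrand is at least $(a-b)_+$, where

$$a=\sqrt{\frac5{2C}}\;\frac{1.52}{\bar D H\,(\pi f)^6M^4},\qquad b=\frac{1}{0.4\,C\,(\pi f)^{11}M^{10}} . \tag{8}$$

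Write $f_{100}=f/100\ {\rm Hz}$ and $H_{25}=H/10^{-25}$. We use $M_\odot=4.9255\times10^{-6}$ s and $10\ {\rm kpc}=1.0293\times10^{12}$ s. Rounding $a$ down and $b$ up, their values at $M=M_1$ are

$$a_1=\frac{34.0\ {\rm Myr}}{\sqrt C\,H_{25}\,f_{100}^6},\qquad b_1=\frac{11.1\ {\rm Myr}}{C\,f_{100}^{11}} . \tag{9}$$

The integral over mass is carried out in Appendix A2. With $r=b_1/a_1$, it gives

$$N\ge\mathcal R\,T,\qquad T=0.98\,a_1\,\mathcal G(r), \tag{10}$$

$$\mathcal G(r)=\begin{cases}\dfrac37-\dfrac{3r}{13},& r\le1,\\[2mm] \dfrac{18}{91}\,r^{-7/6},& r\ge1.\end{cases} \tag{11}$$

Thus $T$ is a lower bound on the mean time for which a remnant is visible. At high frequency, $T$ falls as $f^{-6}/H$ because the clouds decay quickly. At low frequency only the heavier remnants are loud enough, and $T\propto H^{-13/6}f^{-1/6}C^{1/12}$.

## IV. Search setup

We use the Einstein@Home all-sky search of LIGO data from the third observing run (O3) [21]. It covered 30–250 Hz and frequency derivatives from $-2.7\times10^{-9}$ to $2\times10^{-10}$ Hz s$^{-1}$. It found no astrophysical signal and set 90% population-averaged limits in half-hertz bands. It also recovered two hardware injections with negligible frequency drift, like the signals considered here.

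We replace the published curve by the envelope

$$H(f)=10^{-25}\times\begin{cases}3,&38.5\ {\rm Hz}\le f\le f_*,\\ (90\ {\rm Hz}/f)^2,& f_*\le f\le90\ {\rm Hz},\\ 1,& f\ge90\ {\rm Hz},\end{cases} \tag{12}$$

with $f_*=90/\sqrt3\simeq52$ Hz. Three published figures support this choice.

1. Reference [21] quotes $6.5\times10^{-26}$ at 173 Hz. It also reaches an ellipticity of $10^{-6}$ at 100 pc for a 22 ms rotation period. By the standard quadrupole formula, this is $8.7\times10^{-26}$ at 91 Hz.
2. The search recovered 89% of test signals at a sensitivity depth of $70\ {\rm Hz}^{-1/2}$. At that depth, Eq. (12) corresponds to noise amplitudes of $2.1\times10^{-23}\ {\rm Hz^{-1/2}}$ below $f_*$ and $7\times10^{-24}\ {\rm Hz^{-1/2}}$ above 90 Hz. The O3 noise floor is about $10^{-23}\ {\rm Hz^{-1/2}}$ at 40 Hz and below $5\times10^{-24}\ {\rm Hz^{-1/2}}$ at 100 Hz [22].
3. An independent all-sky search of data from the fourth run gives a 95% limit of $2.7\times10^{-25}$ near 52.8 Hz (Table I of Ref. [23]), where $H=2.9\times10^{-25}$.

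For a given $m_V$, Doppler shifts and binding energies spread the signals by less than 0.4% about the frequency in Eq. (2). We call $m_V$ *covered* if Ref. [21] sets a limit no larger than $H(f)$ throughout that window. The figures above indicate that this holds away from instrumental lines. We have not gone through the tabulated limits band by band. Masses whose windows meet a disturbed band, such as $m_V\simeq1.24\times10^{-13}$ eV at the 60 Hz mains line, are not excluded.

## V. Constraints

### A. Excluded masses

Table I evaluates Eq. (10). Appendix A3 shows that $\ln T$ is concave in $(\ln f,\ln C)$ on each piece of Eq. (12). Its minimum over 38.5–97 Hz and $13\le C\le26$ is therefore attained at one of the eight corners with $f=38.5$ Hz, $f_*$, 90 Hz or 97 Hz and $C=13$ or 26. All eight appear in the table, and each has $T\ge3.1$ Myr.

**Table I.** Lower bounds on the visibility time. Boson masses are in units of $10^{-13}$ eV, and $a_1$ and $T$ are in Myr. Values of $T$ are rounded down.

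| $f$ [Hz] | $m_V$ | $H_{25}$ | $a_1$ ($C=13$) | $r$ | $T$ | $a_1$ ($C=26$) | $r$ | $T$ |
|---|---|---|---|---|---|---|---|---|
| 38.5 | 0.796 | 3 | 965 | 32.1 | **3.2** | 683 | 22.7 | **3.4** |
| $f_*$ | 1.074 | 3 | 159.7 | 7.17 | **3.1** | 112.9 | 5.07 | **3.2** |
| 62 | 1.282 | 2.11 | 78.8 | 2.08 | **6.4** | 55.7 | 1.47 | **6.8** |
| 70 | 1.447 | 1.65 | 48.5 | 0.891 | **10.5** | 34.3 | 0.630 | **9.5** |
| 83 | 1.716 | 1.18 | 24.5 | 0.270 | **8.8** | 17.3 | 0.191 | **6.5** |
| 90 | 1.861 | 1 | 17.7 | 0.153 | **6.8** | 12.5 | 0.108 | **4.9** |
| 97 | 2.006 | 1 | 11.3 | 0.105 | **4.4** | 8.01 | 0.075 | **3.2** |
| 115 | 2.378 | 1 | 4.08 | 0.045 | **1.6** | 2.88 | 0.032 | **1.1** |

The probability of a null result is $e^{-N}$, which gives our main constraint.

> **Result.** Assume (P1)–(P3), (S) and the signal model of Sec. II B. For every covered mass in the range
> $$0.80\times10^{-13}\ {\rm eV}\le m_V\le2.0\times10^{-13}\ {\rm eV}, \tag{13}$$
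> the probability that the search of Ref. [21] would have found nothing is at most $\exp(-3.1\,{\rm Myr}\times\mathcal R)$. For $\mathcal R\ge1\ {\rm Myr^{-1}}$ this is below 0.046, and these masses are excluded at 95% confidence.

Natal spins appear nowhere in the derivation. The Result applies in particular if all of them vanish.

### B. Dependence on the Galactic rate

The same concavity argument gives the exclusion for other rates.

- For $\mathcal R=0.5\ {\rm Myr^{-1}}$, the range $[1.3,1.7]\times10^{-13}$ eV remains excluded at 95% confidence.
- For $\mathcal R=3\ {\rm Myr^{-1}}$, the upper edge moves to $2.37\times10^{-13}$ eV.
- Below about $0.3\ {\rm Myr^{-1}}$, our bound gives no 95% exclusion. Such a rate would require the Milky Way to host roughly an order of magnitude fewer mergers per unit stellar mass than the cosmic average.

Lighter remnants, including those of neutron star–BH mergers, would extend the range upward. For $M_1=7M_\odot$ and $\chi_i\ge0.4$, the masses that enter have $\alpha<0.0375$, so the factor 0.4 in Eq. (4) becomes 0.25. Then $a_1$ grows by $2^4$ and $b_1$ by $1.6\times2^{10}$, and Eq. (10) gives $T>2.0$ Myr from 97 to 136 Hz. A rate of $1.5\ {\rm Myr^{-1}}$ for that class would carry the exclusion to $2.8\times10^{-13}$ eV. The few such mergers observed do not establish this rate, so we do not claim the extension.

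## VI. Conclusion

We have shown that the remnants of Galactic BH mergers are enough to constrain ultralight vectors with existing data. At the reference rate, the excluded range is $[0.80,2.0]\times10^{-13}$ eV. It contains the Cygnus X-1 interval of Ref. [5] and extends it at both ends, with no assumption about the birth spin of any BH. On $[0.94,1.08]\times10^{-13}$ eV, it raises the confidence obtained from merger remnants from 30% to 95%. As far as we know, it is the first 95% emission constraint at these masses that survives if BHs are born without spin.

The range is narrower than those of Refs. [4] and [7], and it lies among masses that they already disfavor. Its advantage is that it needs neither the high measured spins used in the first nor the natal spin distribution assumed in the second. It depends instead on the conversion of the measured merger rate to the Milky Way, and Eq. (10) makes that dependence explicit. Because $T$ scales as $H^{-1}$ to $H^{-13/6}$, deeper all-sky searches will directly lower the rate required.

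## Appendix A: Details of the number bound

### 1. Proof of the Lemma

For isotropic orientations, $x$ is uniform on $[0,1]$, and $w$ increases from 1 to $\sqrt8$. Let $S(u)=\Pr(w\ge u)$. We first show that $S(u)\le1/u$ for all $u>0$.

This is immediate for $u\le1$ and for $u>\sqrt8$. Otherwise $u=w(x)$ for some $x$, and $S(u)=1-x$. Now

$$(1+x+x^2)^2-w^2=x\,(2-3x+2x^2)\ge0,$$

since the quadratic has no real root. Hence $uS(u)\le(1-x)(1+x+x^2)=1-x^3\le1$.

The efficiency at amplitude $H$ is $\Pr(Hw\ge Y)$, so

$$p\le\langle S(Y/H)\rangle\le H\langle1/Y\rangle .$$

Equality holds when $Y=H$ with probability $p$ and $Y=\infty$ otherwise.

Finally, $4w^3w''=24+24x^2+72x^4+8x^6>0$, so $w$ is convex and the midpoint rule underestimates its integral. At $x=1/8,\,3/8,\,5/8,\,7/8$, the values of $w$ exceed $1.045,\,1.365,\,1.869,\,2.485$. Their mean is 1.691. ∎

### 2. Mass integral

Put $y=M/M_1$ and $y_0=\max(1,r^{1/6})$. Then $a-b\ge a_1(y^{-4}-ry^{-10})$, which is nonnegative for $y\ge y_0$. We keep only the masses with $y_0\le y\le2y_0$.

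These masses satisfy the conditions used above for $38.5\le f/{\rm Hz}\le115$. If $y_0=1$, then $M\le28M_\odot$ and $\alpha<0.05$. If $y_0>1$, then $H_{25}\le3$ and $C\ge13$ give $y_0\le0.805f_{100}^{-5/6}$, so $M\le50M_\odot$ and $\alpha<0.036$.

Equation (3) now gives

$$\frac N{\mathcal R}\ge3a_1\int_{y_0}^{2y_0}\left(y^{-8}-ry^{-14}\right)dy .$$

Extended to infinity, the right side equals

$$a_1\left(\tfrac37y_0^{-7}-\tfrac3{13}ry_0^{-13}\right)=a_1\mathcal G(r)\ge\tfrac{18}{91}a_1y_0^{-7}.$$

The part beyond $2y_0$ is at most $\tfrac37\,2^{-7}a_1y_0^{-7}$, which is less than 1.7% of $a_1\mathcal G$. Therefore $N/\mathcal R\ge0.983\,a_1\mathcal G$.

We also discard clouds less than $10^3$ yr past saturation (Appendix B), which subtracts at most $10^{-3}$ Myr. Since $a_1\mathcal G>1$ Myr wherever we use it, Eq. (10) follows. ∎

### 3. Reduction to corners

For $r\le1$,

$$\frac{d\ln\mathcal G}{d\ln r}=-\frac{7r}{13-7r},$$

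which decreases from 0 to $-7/6$. For $r\ge1$ the slope equals $-7/6$. Thus $\ln\mathcal G$ is concave in $\ln r$.

Where $H$ is a power of $f$, both $\ln a_1$ and $\ln r$ are affine in $(\ln f,\ln C)$. Hence $\ln T$ is concave there, and its minimum on a rectangle is attained at a corner. ∎

## Appendix B: Validity of the continuous-wave model

### 1. Cloud growth

The cloud grows through about 180 e-folds at a rate of approximately $4(\chi_i-4\alpha)\alpha^7/M$ [2, 7]. The ratio of the growth time to $\tau$ is about $45C\alpha^4<0.01$, so emission during growth is negligible.

### 2. Higher levels

The $m=2$ level grows at a rate of at most about $10^{-2}\chi(1+3\chi^2)\alpha^{11}/M$ [7]. With $\chi\le4\alpha$, it needs a time of order $4\times10^3M/\alpha^{12}$ or longer to become populated. For all the masses we keep, this exceeds $a$ by a factor of more than 200. It could shorten the visibility only of sources within about 100 pc, which contribute less than 1% of $\langle1/D\rangle$ in the distributions of Sec. II A. Transitions driven by self-gravity do not affect the dominant vector level [7].

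### 3. Frequency evolution

Self-gravity shifts the frequency by $-\tfrac58\alpha^2f\,\epsilon/(1+t/\tau)$ [3]. For $t\ge10^3$ yr, $\epsilon<0.05$ and $f\le115$ Hz,

$$\dot f\le\frac{5\alpha^2\epsilon f}{8t}<3\times10^{-13}\ {\rm Hz\,s^{-1}},\qquad|\ddot f|\le\frac{2\dot f}{t}<2\times10^{-23}\ {\rm Hz\,s^{-2}} .$$

Drifts due to Galactic motion are below $10^{-13}$ Hz s$^{-1}$ for $D>100$ pc. The total lies well inside the searched range.

Over the six months searched, $T_{\rm obs}=1.6\times10^7$ s, the best quadratic phase model leaves a residual of at most $2\pi|\ddot f|T_{\rm obs}^3/192<0.003$ rad. The amplitude changes by less than 0.1%. The signals therefore match the templates of Ref. [21], including those of its fully coherent follow-up.
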